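\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\pr{\operatorname{pr}}
\newcommand\C{\mathbb{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The generalized Fulton conjecture]{A short proof of the generalized
Fulton conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Belkale--Kumar--Ressayre generalization of
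Fulton's conjecture, by differentiating the point in which general translates
of Schubert varieties meet.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The context of the theorem}
Let $V(\lambda)$ denote the irreducible representation of $\GL(r)$ with highest
weight $\lambda$, and let $c^\nu_{\lambda,\mu}$ be the multiplicity of $V(\nu)$
in $V(\lambda)\otimes V(\mu)$. Fulton conjectured the following statement.

\begin{theorem}\label{fulton}
The equality $c^\nu_{\lambda,\mu}=1$ implies $c^{n\nu}_{n\lambda,n\mu}=1$ for
all $n\geq 1$.
\end{theorem}

The first proof, by Knutson, Tao and Woodward \cite{KTW}, is combinatorial.
Geometric proofs are due to Belkale \cite{B2} and Ressayre \cite{R}; see also
\cite{S} and \cite[\S7]{BVW}. Taken literally, the statement fails for other
reductive groups. However, $c^\nu_{\lambda,\mu}$ is also an intersection number
on a Grassmannian. Belkale, Kumar and Ressayre \cite{BKR} found that the
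statement does generalize if its hypothesis is read in this way.

\subsection{The theorem for arbitrary groups}
Let $G$ be a connected reductive complex group, and let $P$ be a standard
parabolic subgroup with Levi subgroup $L$. Put $L^{ss}=[L,L]$. Each minimal
coset representative $w\in W^P$ determines a Schubert variety
$X_w\subset G/P$ and an $L$-dominant weight $\chi_w$. Let $\odot_0$ be the
Belkale--Kumar product on $H^*(G/P)$, and let $V_L(\lambda)$ be the irreducible
$L$-module of highest weight $\lambda$. The definitions are recalled in
Section~\ref{notation}. Our purpose is to give a new proof of the following
result (cf.\ Theorem~\ref{main}).

\begin{theorem}[{\cite[Theorem 1.4]{BKR}}]\label{intro}
Suppose that $w_1,\dots,w_s\in W^P$ satisfy
\begin{equation}\label{hyp}
[X_{w_1}]\odot_0\dots\odot_0[X_{w_s}]=[X_e].
\end{equation}
Then the space
$\bigl[V_L(n\chi_{w_1})\otimes\dots\otimes V_L(n\chi_{w_s})\bigr]^{L^{ss}}$
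has dimension one for all $n\geq1$.
\end{theorem}

The proof in \cite{BKR} has three parts. First, on the universal intersection
of the smooth loci of the $X_{w_i}$, no multiple of the ramification divisor
over $(G/B)^s$ moves. This uses the normality of Schubert varieties and
Zariski's main theorem. Second, the invariants are identified with sections of
these multiples over a smaller open set, built from the stabilizers of the
$X_{w_i}$. Third, the two open sets are compared, through a study of the
tangent spaces of Schubert varieties along their codimension one cells
\cite[\S7 and Proposition 8.1]{BKR}. Kiers' extension to a pair of groups
\cite[\S3]{Ki} follows the same plan. For quantum analogues, see \cite{BK2} and
\cite{BKi}.

Here one differentiation replaces all three parts. By \eqref{hyp}, general
translates of the $X_{w_i}$ meet in a single point, so there is a rational map
\[
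\phi:(G/B)^s\dashrightarrow G/P .
\]
Take the Pl\"ucker vectors of the $s$ conormal spaces at the point of
intersection, and divide their tensor product by their wedge product $\theta$.
The result appears to have poles where transversality fails. But it is the
pull-back of a volume element by the derivative of $\phi$
(Proposition~\ref{key}). It is therefore regular wherever $\phi$ is, that is,
outside codimension two. Any invariant of degree $n$ can be evaluated on this
tensor, and the resulting function on $(G/B)^s$ must be constant. This says
that the invariant is a multiple of $\theta^n$.

In particular, we never examine the boundary of a Schubert cell. Apart from the
definition of $\odot_0$ and highest weight theory, we need only Kleiman's
theorem and elementary facts about rational maps. No result of \cite{BKR} is
used in the proof.

Several ideas come from earlier work. The strategy of turning an invariant into
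a function without poles on $(G/B)^s$ is that of \cite{BKR}, and the first
order relation \eqref{velocity} is a form of \cite[Lemma 4.2]{BKR}. The
determinant $\theta$ comes from \cite{B1} and \cite[\S3]{BK1}, and the limit
argument in Lemma~\ref{limit} comes from the proof of \cite[Theorem 15]{BK1}.
The vectors $v_w$ below are Kostant's \cite{Ko}. Pulling back forms by a
rational map is the classical way to show that the geometric genus is a
birational invariant \cite[Theorem II.8.19]{H}. What is new, as far as we know,
is to extend the invariant to an ambient tensor space and evaluate it on the
derivative of $\phi$.

\section{Notation}\label{notation}

Fix a maximal torus and a Borel subgroup $H\subset B\subset P$, with
$H\subset L$, and put $B_L=B\cap L$. Gothic letters denote Lie algebras. Let
$R^+$ and $R^+_\fl$ be the positive roots of $G$ and $L$, with half sums $\rho$
and $\rho^L$, and with simple roots $\Delta=\{\alpha_j\}$ and $\Delta(P)$. Let
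$\{x_j\}$ be the basis of $\fh\cap[\fg,\fg]$ dual to $\Delta$.

Write $p\mapsto\bar p$ for the projection $P\to L$, and also for
$P^s\to L^s$. Let $Z$ be the connected center of $L$. Choose a one parameter
subgroup $\tau$ of $Z$ which is positive on $R^+\setminus R^+_\fl$. Then
\begin{equation}\label{tau}
\lim_{t\to0}\tau(t)\,p\,\tau(t)^{-1}=\bar p\qquad(p\in P).
\end{equation}

Let $W^P$ be the set of minimal length representatives of the cosets in
$W/W_L$, where $W$ and $W_L$ are the Weyl groups of $G$ and $L$. We lift its
elements to $G$. For $w\in W^P$ we have $wB_Lw^{-1}\subset B$. Put
\[
C_w=BwP/P,\qquad X_w=\overline{C_w},\qquad \Lambda_w=w^{-1}C_w .
\]
Let $N=\dim G/P$, and let $c_w$ be the codimension of $X_w$. Its class is
$[X_w]\in H^{2c_w}(G/P)$; thus $[X_e]$ is the class of a point.

Let $T=\fg/\fp$ be the tangent space of $G/P$ at the base point $\dot e$. It is
a $P$-module. The tangent space $T_w\subset T$ of $\Lambda_w$ at $\dot e$ is
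the image of $\Ad(w^{-1})\fb$, and is stable under $B_L$. The weights of its
annihilator $T_w^\perp\subset T^*$ are the roots $\beta\in R^+\setminus R^+_\fl$
with $w\beta\in R^+$. Choose a generator $v_w$ of the line
\[
\wedge^{c_w}T_w^\perp\subset\wedge^{c_w}T^* .
\]
Then $v_w$ is a highest weight vector for $L$, of weight
\[
\chi_w=\sum_{\beta\in(R^+\setminus R^+_\fl)\cap w^{-1}R^+}\beta
=\rho-2\rho^L+w^{-1}\rho .
\]
Hence $v_w^{\otimes n}$ generates a copy of $V_L(n\chi_w)$. The vector
$\omega:=v_e$ spans $\wedge^NT^*$, so $\chi_e$ is a character of $P$, trivial
on $L^{ss}$ and on the unipotent radical. (It is written $\chi_1$ in
\cite{BKR}.)

We recall the deformed product \cite[\S6]{BK1}. Introduce a variable $z_j$ for
each $\alpha_j\notin\Delta(P)$, and multiply the coefficient of $[X_w]$ in the
cup product $[X_u]\cdot[X_{u'}]$ by
$\prod_j z_j^{(\chi_w-\chi_u-\chi_{u'})(x_j)}$. Only nonnegative exponents
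occur, and $\odot_0$ is obtained by setting all $z_j=0$.

In an iterated product the exponents telescope. So the coefficient of $[X_e]$
in the deformed product of $[X_{w_1}],\dots,[X_{w_s}]$ is its coefficient in
the cup product, times $\prod_jz_j^{(\chi_e-\sum_i\chi_{w_i})(x_j)}$. The Lie
algebra of $Z$ is spanned by these $x_j$ and by the center of $\fg$, on which
all roots vanish. Therefore \eqref{hyp} implies the two conditions
\begin{gather}
[X_{w_1}]\cdot\ldots\cdot[X_{w_s}]=[X_e],\label{A}\\
\chi_{w_1}+\dots+\chi_{w_s}=\chi_e\quad\text{on }Z.\label{B}
\end{gather}
These are all that we shall use.

\section{The derivative of the point of intersection}\label{derivative}

In this section we assume only \eqref{A}. In particular, $\sum_ic_{w_i}=N$.

Let $Y=(G/B)^s$. For $y=(g_1B,\dots,g_sB)\in Y$, put $S_i(y)=g_iC_{w_i}$.
Kleiman's theorem (\cite{Kl}; cf.\ \cite[Proposition 3]{BK1}) says that, for
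general $y$, the $S_i(y)$ meet transversally and their intersection is dense in
$\bigcap_ig_iX_{w_i}$. By \eqref{A}, this intersection is a single point.

Define
\[
\psi:G\times P^s\to Y,\qquad
\psi(g,p)=(gp_1w_1^{-1}B,\dots,gp_sw_s^{-1}B).
\]
Since $gP\in g_iC_{w_i}$ means $g_i\in gPw_i^{-1}B$, we have
\begin{equation}\label{incidence}
gP\in\textstyle\bigcap_iS_i(y)\iff y=\psi(g,p)\text{ for some }p\in P^s,
\end{equation}
and in that case $S_i(y)=gp_i\Lambda_{w_i}$. Thus the incidence variety
$\{(y,x):x\in\bigcap_iS_i(y)\}\subset Y\times G/P$ is an image of
$G\times P^s$, and so is irreducible. Its projection to $Y$ is generically
bijective, hence birational, as we are in characteristic zero. We obtain a
dense open set $Y^o\subset Y$ and a morphism $\phi:Y^o\to G/P$ such that
\[
\textstyle\bigcap_iS_i(y)=\{\phi(y)\}\qquad(y\in Y^o).
\]

A rational map from a smooth variety to a projective variety is defined outside
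a closed set of codimension at least two \cite[Lemma V.5.1]{H}. So $\phi$
extends to an open set $Y'\supset Y^o$ whose complement has codimension at
least two. Regular functions on a smooth variety extend across such a set
\cite[Proposition II.6.3A]{H}, and $Y$ is projective and connected. Hence
\begin{equation}\label{constant}
H^0(Y',\mathcal O)=\C .
\end{equation}

We now differentiate $\phi$ on all of $Y'$. Put
\[
\widetilde Y=\{(y,g)\in Y'\times G:\phi(y)=gP\},
\]
and identify the vector space $T$ with a fixed complement of $\fp$ in $\fg$.
For $(y,g)\in\widetilde Y$ and $\xi=(\xi_1,\dots,\xi_s)\in T^s$, let $y_\xi(t)$
be the curve in $Y$ with components $g\exp(t\xi_i)g^{-1}y_i$. Define
\[
D_{y,g}:T^s\to T,\qquad
D_{y,g}(\xi)=\frac{d}{dt}\Big|_{t=0}\,g^{-1}\phi(y_\xi(t)).
\]
This is the composite of $\Ad(g):T^s\to\fg^s$, the infinitesimal action
$\fg^s\to T_yY$, the derivative $d\phi_y$, and the derivative of translation by
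$g^{-1}$. So it is linear in $\xi$ and depends regularly on $(y,g)$. Pulling
back $\omega$, we get a \emph{morphism}
\[
\Omega:\widetilde Y\to E:=\wedge^N(T^s)^*,\qquad
\Omega(y,g)=D_{y,g}^*\,\omega .
\]

Let $\pr_i:T^s\to T$ be the projections. The $P^s$-module $E$ contains
$\bigotimes_i\wedge^{c_{w_i}}T^*$ as a submodule, by
$a_1\otimes\dots\otimes a_s\mapsto\pr_1^*a_1\wedge\dots\wedge\pr_s^*a_s$. Let
\[
v=v_{w_1}\otimes\dots\otimes v_{w_s}\in E,
\]
and define a regular function $\theta$ on $P^s$ by
\begin{equation}\label{theta}
p_1v_{w_1}\wedge\dots\wedge p_sv_{w_s}=\theta(p)\,\omega .
\end{equation}

\begin{proposition}\label{key}
If $y=\psi(g,p)$ lies in $Y^o$, then $(y,g)\in\widetilde Y$ and
\[
\theta(p)\,\Omega(y,g)=p\cdot v .
\]
In particular, $\theta(p)\neq0$.
\end{proposition}

\begin{proof}
By \eqref{incidence}, $\phi(y)=gP$. Write $D=D_{y,g}$, and let $\xi\in T^s$.
For small $t$ the point $y_\xi(t)$ lies in $Y^o$, so $\phi(y_\xi(t))$ lies in
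$S_i(y_\xi(t))=g\exp(t\xi_i)p_i\Lambda_{w_i}$. Thus the curve
\[
t\mapsto\exp(-t\xi_i)\,g^{-1}\phi(y_\xi(t))
\]
lies in $p_i\Lambda_{w_i}$, and it passes through $\dot e$ at $t=0$. Taking its
velocity there, we find
\begin{equation}\label{velocity}
D(\xi)-\xi_i\in p_iT_{w_i}.
\end{equation}
In other words, $D^*\alpha=\pr_i^*\alpha$ for every
$\alpha\in p_iT_{w_i}^\perp$. Since $p_iv_{w_i}$ lies in the top exterior power
of $p_iT_{w_i}^\perp$, it follows that
$D^*(p_iv_{w_i})=\pr_i^*(p_iv_{w_i})$. Applying $D^*$ to \eqref{theta} now
gives $p\cdot v=\theta(p)D^*\omega$. The last assertion holds because
$p\cdot v\neq0$.
\end{proof}

\section{From the derivative to invariant theory}\label{invariants}

We now assume both \eqref{A} and \eqref{B}, and we fix $n\geq1$. We regard $P$
and $L$ as subgroups of $P^s$ through the diagonal. For an $L$-module $M$, let
\[
I(M)=\{\sigma\in M^*:\sigma(lm)=\chi_e(l)^n\sigma(m)
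\text{ for all }l\in L,\ m\in M\}.
\]
To each $\sigma\in I(E^{\otimes n})$ we attach the regular function
\[
f_\sigma(p)=\sigma\bigl((p\cdot v)^{\otimes n}\bigr)\qquad(p\in P^s).
\]
For instance, restriction of forms to the diagonal $T\subset T^s$ is an
$L$-equivariant map $E\to\C\omega$, and it sends $p\cdot v$ to
$\theta(p)\omega$. Its $n$-th tensor power gives an element
$\sigma_0\in I(E^{\otimes n})$ with
\[
f_{\sigma_0}=\theta^n .
\]

\begin{lemma}\label{limit}
For $\sigma\in I(E^{\otimes n})$, $p\in P^s$ and $q\in P$, we have
\[
f_\sigma(p)=f_\sigma(\bar p),\qquad f_\sigma(qp)=\chi_e(q)^nf_\sigma(p).
\]
\end{lemma}

\begin{proof}
By \eqref{B}, $\tau(t)^{-1}\cdot v=\chi_e(\tau(t))^{-1}v$. Together with the
equivariance of $\sigma$, this gives
$f_\sigma(\tau(t)p\tau(t)^{-1})=f_\sigma(p)$. Letting $t\to0$ and using
\eqref{tau}, we get the first identity. Consequently
\[
f_\sigma(qp)=f_\sigma(\bar q\bar p)=\chi_e(\bar q)^nf_\sigma(\bar p)
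=\chi_e(q)^nf_\sigma(p).\qedhere
\]
\end{proof}

\begin{proposition}\label{rigid}
For every $\sigma\in I(E^{\otimes n})$, there is a constant $a\in\C$ such that
$f_\sigma=a\,\theta^n$.
\end{proposition}

\begin{proof}
Consider the regular function
\[
F(y,g)=\sigma\bigl(\Omega(y,g)^{\otimes n}\bigr)
\]
on $\widetilde Y$. Let $(y,g)\in\widetilde Y$ with $y\in Y^o$. By
\eqref{incidence} we can write $y=\psi(g,p)$, and Proposition~\ref{key} gives
\begin{equation}\label{ratio}
F(y,g)=f_\sigma(p)/\theta(p)^n .
\end{equation}
For $q\in P$ we also have $y=\psi(gq^{-1},qp)$. By Lemma~\ref{limit}, applied
to $\sigma$ and to $\sigma_0$, the right side of \eqref{ratio} is unchanged
when $p$ is replaced by $qp$. So, for $y\in Y^o$, the value $F(y,g)$ does not
depend on $g$.

Cover $G/P$ by open sets over which $G\to G/P$ has a regular section $\gamma$,
for example by translates of the big cell. The regular functions
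$y\mapsto F(y,\gamma(\phi(y)))$ are defined on open sets which cover $Y'$. Any
two of them agree at the points of the dense set $Y^o$ where both are defined.
Hence they glue to a regular function on $Y'$, which is a constant $a$ by
\eqref{constant}.

By \eqref{ratio}, we have $f_\sigma(p)=a\,\theta(p)^n$ for all $(g,p)$ in
$\psi^{-1}(Y^o)$. This is a nonempty open subset of the irreducible variety
$G\times P^s$, so the identity holds for all $p$.
\end{proof}

\section{Proof of the main theorem}

We prove both forms of the theorem stated in \cite[Theorem 8.2]{BKR}.

\begin{theorem}\label{main}
Let $G$ be a connected reductive complex group, let $P$ be a standard parabolic
subgroup, and let $w_1,\dots,w_s\in W^P$ satisfy \eqref{hyp}. For $n\geq1$, put
$V=V_L(n\chi_{w_1})\otimes\dots\otimes V_L(n\chi_{w_s})$. Then
\[
\dim\Hom_L(V_L(n\chi_e),V)=\dim V^{L^{ss}}=1 .
\]
\end{theorem}

\begin{proof}
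Conditions \eqref{A} and \eqref{B} hold by Section~\ref{notation}. The vector
$v^{\otimes n}\in E^{\otimes n}$ is a highest weight vector for $L^s$, of weight
$(n\chi_{w_1},\dots,n\chi_{w_s})$. We may therefore identify $V$ with the span
of the vectors $(l\cdot v)^{\otimes n}$, $l\in L^s$.

Since $L$ is reductive, each element of $I(V)$ is the restriction of some
$\sigma\in I(E^{\otimes n})$. By Proposition~\ref{rigid}, there is a constant
$a$ such that $\sigma-a\sigma_0$ kills all the vectors $(l\cdot v)^{\otimes n}$.
So $I(V)$ is spanned by $\sigma_0|_V$.

This restriction is not zero. Indeed, $\theta(p)\neq0$ for some $p\in P^s$ by
Proposition~\ref{key}, and then Lemma~\ref{limit} gives
\[
\sigma_0\bigl((\bar p\cdot v)^{\otimes n}\bigr)=f_{\sigma_0}(p)=\theta(p)^n\neq0 .
\]
Thus $\dim I(V)=1$, which means that the one dimensional module $V_L(n\chi_e)$
occurs exactly once in $V$.

Finally, $Z$ acts on $V$ by the character $n\chi_e$, by \eqref{B}. Since
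$L=Z\cdot L^{ss}$, the isotypic component of $V_L(n\chi_e)$ in $V$ is
$V^{L^{ss}}$.
\end{proof}

\begin{example}
(1) Take $G/P=\mathbb P^2$, and let $X_{w_1}=X_{w_2}$ be a line. The map $\phi$
sends two flags to the common point of their lines. If
$\alpha_1,\alpha_2\in T^*$ are conormal to these lines, then
\[
\Omega=\frac{\alpha_1\otimes\alpha_2}{\det(\alpha_1,\alpha_2)} .
\]
The denominator vanishes along a divisor in $T^*\times T^*$. In $Y$, however,
this degeneration requires the two lines to coincide, which is a condition of
codimension two. The theorem says that the $\SL(2)$-invariants in
$S^n\C^2\otimes S^n\C^2$ form a line.

(2) Take $G=\SL(4)$, $G/P=\Gr(2,4)$, and four Schubert divisors. Condition
\eqref{B} holds, but the intersection number is $2$, so $\phi$ is two-valued
and \eqref{constant} cannot be applied. Here $L^{ss}=\SL(2)\times\SL(2)$, each
factor of $V$ is $S^n\C^2\boxtimes S^n\C^2$, and $\dim V^{L^{ss}}=(n+1)^2$.
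\end{example}

\begin{remark}
For $G=\GL(r+k)$ and $G/P=\Gr(r,r+k)$, the product $\odot_0$ is the cup
product, and Theorem~\ref{main} specializes to Theorem~\ref{fulton}. The
translation is explained in \cite[\S1]{BKR}. So the argument above also proves
Fulton's original conjecture.
\end{remark}

\begin{thebibliography}{BVW}

\bibitem[B$_1$]{B1} P. Belkale, \emph{Invariant theory of $\GL(n)$ and
intersection theory of Grassmannians}, Int. Math. Res. Not. (2004), no.~69,
3709--3721.

\bibitem[B$_2$]{B2} P. Belkale, \emph{Geometric proof of a conjecture of
Fulton}, Adv. Math. \textbf{216} (2007), 346--357.

\bibitem[BKi]{BKi} P. Belkale and J. Kiers, \emph{Vertices in multiplicative
eigenvalue problem for arbitrary groups}, arXiv:2306.16676.

\bibitem[BK$_1$]{BK1} P. Belkale and S. Kumar, \emph{Eigenvalue problem and a
new product in cohomology of flag varieties}, Invent. Math. \textbf{166}
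(2006), 185--228.

\bibitem[BK$_2$]{BK2} P. Belkale and S. Kumar, \emph{The multiplicative
eigenvalue problem and deformed quantum cohomology}, Adv. Math. \textbf{288}
(2016), 1309--1359.

\bibitem[BKR]{BKR} P. Belkale, S. Kumar and N. Ressayre, \emph{A generalization
of Fulton's conjecture for arbitrary groups}, Math. Ann. \textbf{354} (2012),
401--425. Numbering as in arXiv:1004.4379.

\bibitem[BVW]{BVW} N. Berline, M. Vergne and M. Walter, \emph{The Horn
inequalities from a geometric point of view}, Enseign. Math. \textbf{63}
(2017), 403--470.

\bibitem[H]{H} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem[Ki]{Ki} J. Kiers, \emph{Extremal rays of the embedded subgroup
saturation cone}, arXiv:1909.09262.

\bibitem[Kl]{Kl} S. Kleiman, \emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[KTW]{KTW} A. Knutson, T. Tao and C. Woodward, \emph{The honeycomb
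model of $\GL_n(\C)$ tensor products II: Puzzles determine facets of the
Littlewood--Richardson cone}, J. Amer. Math. Soc. \textbf{17} (2004), 19--48.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[R]{R} N. Ressayre, \emph{A short geometric proof of a conjecture of
Fulton}, Enseign. Math. \textbf{57} (2011), 103--115.

\bibitem[S]{S} C. Sherman, \emph{Geometric proof of a conjecture of King,
Tollu, and Toumazet}, arXiv:1505.06551.

\end{thebibliography}
\end{document}
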